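# A short proof that the Hermitian curvature flow preserves Lie-algebraic curvature conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ustinovskiy proved that the Hermitian curvature flow preserves the curvature conditions $C(S,F)$ defined by a conjugation-invariant set $S$ of matrices and an invariant function $F$. We give a short proof directly from the definition of the flow. The inverse metric defines a real function $H$ on the dual of the bundle of 1-jets of holomorphic vector fields, and the Chern curvature is a partial minimum of $H$. This function satisfies a scalar equation whose right side is a quadratic expression in its Levi form, with no lower-order terms. The theorem follows by evaluating that equation at a minimum.

## 1. The theorem

Let $M$ be a compact connected complex manifold of dimension $n$. For a Hermitian metric $g$, write $h$ for the inverse metric, so that $h^{k\bar l}g_{m\bar l}=\delta^k_m$. In holomorphic coordinates, the Chern torsion and curvature are

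$$
T_{ij\bar l}=g_{k\bar l}T^k_{ij}=\partial_i g_{j\bar l}-\partial_j g_{i\bar l},
\qquad
\Omega_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+h^{a\bar b}\,\partial_i g_{k\bar b}\,\partial_{\bar j}g_{a\bar l}.
$$

The *Hermitian curvature flow* (HCF) is the following member of the Streets–Tian family [ST], singled out in [U1]:

$$
\partial_t g_{k\bar l}=-h^{i\bar j}\Omega_{i\bar jk\bar l}-\tfrac12\,h^{i\bar j}h^{a\bar b}\,T_{ia\bar l}\,\overline{T_{jb\bar k}}. \tag{1}
$$

We regard the curvature as a Hermitian form on endomorphisms $s$ of $T^{1,0}M$:

$$
\Omega(s)=\Omega_{i\bar j}^{k\bar l}\,s^i_k\,\overline{s^j_l},
\qquad
\Omega_{i\bar j}^{k\bar l}=h^{a\bar l}h^{k\bar b}\,\Omega_{i\bar ja\bar b}.
$$

This is $\langle\Omega,s\otimes\bar s\rangle_{\rm tr}$ in the notation of [U3].

Let $S\subset\mathfrak{gl}_n(\mathbb C)$ and $F\colon S\to\mathbb R$ be invariant under conjugation by $GL_n(\mathbb C)$. Let $C(S,F)$ be the set of Hermitian forms on $\mathfrak{gl}_n$ that are $\ge F$ on $S$. By invariance, the condition $\Omega\in C(S,F)$ does not depend on the frame.

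**Theorem.** *Let $g(t)$, $0\le t\le\tau$, be a smooth solution of (1) on $M$. If $\Omega\in C(S,F)$ everywhere on $M$ at $t=0$, then the same holds for all $t\in[0,\tau]$.*

With $F=0$, this covers Griffiths nonnegativity ($S$ the rank-one matrices), nonnegative orthogonal bisectional curvature (traceless rank-one matrices), and dual-Nakano nonnegativity (all matrices). With $S=\{\mathrm{Id}\}$, it covers lower bounds on the second scalar curvature.

### Previous work

For the Kähler–Ricci flow, preservation of nonnegative bisectional curvature is due to Bando [B] in dimension three and Mok [M] in general. Wilking [W] introduced conditions defined by invariant sets, and proved that the Ricci and Kähler–Ricci flows preserve them. For the HCF, Ustinovskiy proved the Griffiths case in [U1] and the general theorem in [U3, Theorem 0.1].

The statement in [U3] also assumes that $F$ is "nice", a continuity and growth condition. We do not need this. The extra generality is only formal, since it also follows by applying [U3] to one orbit at a time.

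The proof in [U3] is the only approach to the general theorem that I know of. It has four parts:

1. The evolution equation of $\Omega$. This rests on a long computation in [U1] with Bianchi identities, commuted covariant derivatives and two torsion-twisted connections.
2. An extension of Hamilton's tensor maximum principle [H] to non-metric connections.
3. Wilking's argument for the sign of the reaction terms.
4. A description of the support functionals of $C(S,F)$, including those coming from infinity.

### What is new

The new step is to lift the flow to the scalar equation $\partial_tH=B(H,H)$ of Lemma 2. Parts 1, 2 and 4 are then unnecessary. Diffusion and reaction terms are never separated, and a single inequality (Lemma 3) handles them together. The proof takes no covariant derivatives and uses only calculus and linear algebra.

Several ingredients have earlier sources, although everything needed is proved below. Formula (3), and its Lie bracket form (7) for metrics induced by holomorphic vector fields, come from [U2]. The bracket (5) is the standard linear Poisson bracket on the dual of a Lie algebroid [C]. Lemma 3 adapts the second-variation idea of Mok and Wilking. The cone in Section 4 is a variant of Wilking's boundary at infinity.

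## 2. Curvature as a minimum

### The inverse metric

For the matrix $G=(g_{k\bar l})$ we have $\partial G^{-1}=-G^{-1}(\partial G)G^{-1}$, and hence

$$
\partial_i\partial_{\bar j}G^{-1}=G^{-1}\bigl(-\partial_i\partial_{\bar j}G+\partial_iG\,G^{-1}\partial_{\bar j}G+\partial_{\bar j}G\,G^{-1}\partial_iG\bigr)G^{-1}.
$$

The definitions of curvature and torsion therefore become

$$
\Omega^{k\bar l}_{i\bar j}=\partial_i\partial_{\bar j}h^{k\bar l}-g_{a\bar b}\,\partial_ih^{k\bar b}\,\partial_{\bar j}h^{a\bar l},
\qquad
T^k_{ia}=g_{i\bar b}\,\partial_ah^{k\bar b}-g_{a\bar b}\,\partial_ih^{k\bar b}. \tag{2}
$$

Expanding the torsion term gives

$$
\tfrac12h^{i\bar j}h^{a\bar b}\,T^k_{ia}\overline{T^l_{jb}}
=h^{i\bar j}g_{a\bar b}\,\partial_ih^{k\bar b}\,\partial_{\bar j}h^{a\bar l}-\partial_ih^{k\bar j}\,\partial_{\bar j}h^{i\bar l}.
$$

By (1), $\partial_th^{k\bar l}$ is the sum of this expression and $h^{i\bar j}\Omega^{k\bar l}_{i\bar j}$. The terms containing $g$ cancel, leaving

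$$
\partial_th^{k\bar l}=\Theta(h)^{k\bar l}:=h^{i\bar j}\,\partial_i\partial_{\bar j}h^{k\bar l}-\partial_ih^{k\bar j}\,\partial_{\bar j}h^{i\bar l}. \tag{3}
$$

The expression $\Theta(h)$ makes sense for every Hermitian tensor $h$, positive or not.

### The lift

Let $E\to M$ be the dual of the bundle of 1-jets of holomorphic vector fields. In a chart, a point $\lambda=(z,p,s)$ of $E$, with $p\in\mathbb C^n$ and $s\in\mathfrak{gl}_n$, is the functional

$$
\lambda(X)=p_kX^k(z)+s^i_k\,\partial_iX^k(z)=p_kX^k+\operatorname{tr}(s\,DX),
$$

where $DX$ is the Jacobian matrix of $X$. If $X(z)=0$, then $DX(z)$ is an intrinsic endomorphism of the tangent space. Testing on such fields shows that $s=s(\lambda)$ is intrinsic too.

Each local holomorphic vector field $X$ defines a holomorphic function $\widehat X(\lambda)=\lambda(X)$. For a smooth Hermitian tensor $\kappa=(\kappa^{k\bar l})$, define the real function

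$$
\widehat\kappa(z,p,s)=\bigl(p_k+s^i_k\partial_i\bigr)\bigl(\overline{p_l}+\overline{s^j_l}\,\partial_{\bar j}\bigr)\kappa^{k\bar l}(z).
$$

Every Taylor polynomial of $\kappa$ in $z,\bar z$ is a finite sum

$$
\sum_\mu\epsilon_\mu\,X_\mu\otimes\overline{X_\mu},
\qquad \epsilon_\mu=\pm1,\quad X_\mu\ \text{holomorphic}. \tag{4}
$$

To see this, diagonalize the Hermitian matrix of its coefficients with respect to the monomial vector fields.

The lift of (4) is $\sum_\mu\epsilon_\mu|\widehat X_\mu|^2$ in every chart. The lift over a point depends only on the 2-jet of the tensor there, so $\widehat\kappa$ is independent of the chart.

Put $H=\widehat h\colon E\to\mathbb R$. It is a Hermitian quadratic form on each fiber.

**Lemma 1.** $\ \Omega(s)=\min_pH(z,p,s)$.

*Proof.* Complete the square in $p$ and use (2):

$$
H=\Omega(s)+h^{a\bar b}q_a\overline{q_b},
\qquad q_a=p_a+g_{a\bar b}\,s^i_k\,\partial_ih^{k\bar b}.\qquad\square
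$$

## 3. The scalar equation

In this section we work in one chart. Let $\alpha,\beta,\gamma,\delta$ range over all the complex coordinates $(z,p,s)$, and let subscripts on functions denote partial derivatives. Write $f_s$ for the matrix $(f_s)^k_i=\partial f/\partial s^i_k$. Define a skew-symmetric tensor $\pi$ by

$$
\pi^{\alpha\beta}f_\alpha f'_\beta=\{f,f'\}:=\sum_m\bigl(f_{p_m}f'_{z^m}-f_{z^m}f'_{p_m}\bigr)-\operatorname{tr}\bigl(s\,[f_s,f'_s]\bigr). \tag{5}
$$

For holomorphic vector fields $X,Y$ we have $\widehat X_{p_m}=X^m$ and $\widehat X_s=DX$. Differentiating $[X,Y]=X^m\partial_mY-Y^m\partial_mX$ gives

$$
D[X,Y]=X^m\partial_mDY-Y^m\partial_mDX-[DX,DY].
$$

Therefore

$$
\{\widehat X,\widehat Y\}=\widehat{[X,Y]}. \tag{6}
$$

For smooth real functions $U,V$, set

$$
B(U,V)=\tfrac12\,\pi^{\alpha\beta}\,\overline{\pi^{\gamma\delta}}\;U_{\alpha\bar\gamma}\,V_{\beta\bar\delta}.
$$

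This expression is real, symmetric and bilinear. For holomorphic $f,f'$ it satisfies $B(|f|^2,|f'|^2)=\frac12|\{f,f'\}|^2$.

**Lemma 2.** *Along the HCF, $\ \partial_tH=B(H,H)$.*

*Proof.* The lift is linear and independent of $t$. By (3), it suffices to prove $\widehat{\Theta(h)}=B(\widehat h,\widehat h)$ for every Hermitian tensor $h$.

Over a given point, both sides depend only on the 4-jet of $h$. We may therefore assume that $h$ has the form (4). Substituting in (3), and then symmetrizing in $\mu,\nu$, gives

$$
\begin{aligned}
\Theta(h)^{k\bar l}
&=\sum_{\mu,\nu}\epsilon_\mu\epsilon_\nu\,\bigl(X_\mu^i\partial_iX_\nu^k\bigr)\,\overline{\bigl(X_\mu^j\partial_jX_\nu^l-X_\nu^j\partial_jX_\mu^l\bigr)}\\
&=\tfrac12\sum_{\mu,\nu}\epsilon_\mu\epsilon_\nu\,[X_\mu,X_\nu]^k\,\overline{[X_\mu,X_\nu]^l}.
\end{aligned}\tag{7}
$$

By (6),

$$
\widehat{\Theta(h)}=\tfrac12\sum_{\mu,\nu}\epsilon_\mu\epsilon_\nu\,\bigl|\{\widehat X_\mu,\widehat X_\nu\}\bigr|^2=B(\widehat h,\widehat h).\qquad\square
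$$

**Lemma 3.** *Let $U$ be a smooth real function on $E$. Suppose that $U(\lambda)\ge U(\lambda_0)$ whenever $s(\lambda)$ is conjugate to $s(\lambda_0)$. Then $B(U,U)\ge0$ at $\lambda_0$.*

*Proof.* Write $\lambda_0=(z,p,s)$. For $\xi,\zeta\in\mathbb C^n$ and $A\in\mathfrak{gl}_n$, the restriction of $U$ to the holomorphic curve

$$
w\longmapsto\bigl(z+w\xi,\ p+w\zeta,\ e^{wA}se^{-wA}\bigr)
$$

has a minimum at $w=0$. Applying $\partial_w\partial_{\bar w}$ shows that the Levi form $(U_{\alpha\bar\beta})$ at $\lambda_0$ is nonnegative on

$$
L=\mathbb C^n\oplus\mathbb C^n\oplus[\mathfrak{gl}_n,s].
$$

The covectors annihilating $L$ are the $\operatorname{tr}(A\,ds)$ with $[s,A]=0$. Their contraction with $\pi$ vanishes, because $\operatorname{tr}(s[A,A'])=\operatorname{tr}([s,A]A')$. Since $\pi$ is skew, it follows that $\pi(\lambda_0)\in\Lambda^2L$.

Choose a basis of $L$ that diagonalizes the Levi form, with diagonal entries $\ell_\alpha\ge0$. In this basis,

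$$
B(U,U)(\lambda_0)=\tfrac12\sum_{\alpha,\beta}\ell_\alpha\ell_\beta\,|\pi^{\alpha\beta}|^2\ge0.\qquad\square
$$

## 4. Proof of the theorem

We first homogenize the inequality, so that minima are attained. Let $\Sigma\subset\mathfrak{gl}_n\times\mathbb R$ be the closure of

$$
\{(rs,\ r^2F(s)):\ s\in S,\ r>0\}.
$$

It is invariant under conjugation of $s$ and under $(s,c)\mapsto(rs,r^2c)$ for $r>0$. Fix any Hermitian metric on the vector bundle $E$, independent of $t$, and let $W(\lambda)=|\lambda|^2$. Put

$$
Z=\{(\lambda,c)\in E\times\mathbb R:\ (s(\lambda),c)\in\Sigma\},
\qquad
Z_1=\{(\lambda,c)\in Z:\ W(\lambda)+|c|=1\}.
$$

The set $Z_1$ is compact. By Lemma 1, scaling and continuity,

$$
\Omega\in C(S,F)\text{ everywhere on }M
\quad\Longleftrightarrow\quad
H(\lambda)\ge c\ \text{ on }Z_1. \tag{8}
$$

Cover $M$ by finitely many compact sets, each contained in a chart, and compute $B$ over each set in its chart. By compactness, there is a constant $K$ such that

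$$
2|B(H,W)|+|B(W,W)|<K\qquad\text{on }\{W\le1\}\times[0,\tau].
$$

Let $\eta(t)=\eta_0e^{Kt}$ with $0<\eta_0\le e^{-K\tau}$. We claim that

$$
u(\lambda,c,t):=H(\lambda,t)-c+\eta(t)>0\qquad\text{on }Z_1\times[0,\tau].
$$

This holds at $t=0$ by (8). If the claim fails, there is a first time $t_0>0$ at which $u$ vanishes, say at $(\lambda_0,c_0)\in Z_1$. At that point $\partial_tu\le0$.

Set $\eta=\eta(t_0)$ and $U=H(\cdot,t_0)+\eta W$. The inequality $u(\cdot,\cdot,t_0)\ge0$ on $Z_1$ gives, by scaling,

$$
U(\lambda)\ge c-\eta|c|\qquad\text{on all of }Z,
$$

with equality at $(\lambda_0,c_0)$. If $s(\lambda)$ is conjugate to $s(\lambda_0)$, then $(\lambda,c_0)\in Z$, and so $U(\lambda)\ge U(\lambda_0)$. Lemmas 3 and 2 now give, at $(\lambda_0,t_0)$,

$$
0\le B(U,U)=B(H,H)+2\eta B(H,W)+\eta^2B(W,W)<\partial_tH+K|\eta|=\partial_tu\le0.
$$

This contradiction proves the claim. Let $\eta_0\to0$ and apply (8). $\blacksquare$

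## 5. Two complements

The proof of the theorem is complete. The same equation also gives the strict version and the application to periodic solutions, both due to Ustinovskiy [U3].

**Corollary 1.** *If $\Omega$ lies in the interior of $C(S,F)$ everywhere at $t=0$, then it does so for all $t\in[0,\tau]$.*

*Proof.* A form $\Omega$ is interior exactly when $\Omega(s)>c$ on $\Sigma\setminus\{0\}$. Indeed, if $\Omega$ is interior, then $\Omega(s)-c\ge\varepsilon|s|^2$ on $\Sigma$ for some $\varepsilon>0$. This gives strict inequality when $s\ne0$, and also when $s=0$ and $c\neq0$. The converse follows from the compactness of $\Sigma\cap\{|s|^2+|c|=1\}$.

By the formula in Lemma 1, $\Omega$ is therefore interior everywhere exactly when $H>c$ on $Z_1$.

The proof of the claim in Section 4 used only that $0<|\eta|\le1$, that $\eta'=K|\eta|$, and that $u>0$ initially. It therefore applies to $\eta(t)=-\eta_0e^{-Kt}$ for small $\eta_0>0$. This gives $H-c>\eta_0e^{-Kt}$ on $Z_1$. $\square$

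**Corollary 2** ([U3, Theorem 0.2]). *If a solution of the HCF satisfies $g(\tau)=g(0)$ with $\tau>0$, then the canonical bundle of the universal cover of $M$ is holomorphically trivial.*

*Proof.* Put $\sigma=\Omega(\mathrm{Id})$. In a chart, let $\theta=\theta_a\,dz^a$ with $\theta_a=-g_{a\bar b}\,\partial_kh^{k\bar b}$. This local form is unaffected by linear changes of coordinates. By Lemma 1,

$$
H(z,p,\mathrm{Id})=\sigma+h^{k\bar l}(p_k-\theta_k)\overline{(p_l-\theta_l)}.
$$

At $s=\mathrm{Id}$ the trace term in (5) vanishes, so Lemma 2 reads

$$
\partial_tH=\sum_{k,l}\bigl(H_{p_k\bar p_l}H_{z^k\bar z^l}-H_{p_k\bar z^l}H_{z^k\bar p_l}\bigr).
$$

Make $h$ the identity matrix at the point considered, by a linear change of coordinates, and evaluate at $p=\theta$. There $\partial_tH=\partial_t\sigma$, and

$$
H_{p_k\bar p_l}=\delta_{kl},\qquad
H_{z^k\bar p_l}=-\partial_k\theta_l,\qquad
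H_{z^k\bar z^k}=\partial_k\partial_{\bar k}\sigma+\sum_l\bigl(|\partial_k\theta_l|^2+|\partial_{\bar k}\theta_l|^2\bigr).
$$

Hence

$$
\partial_t\sigma=h^{k\bar l}\partial_k\partial_{\bar l}\sigma+\sum_{k,l}|\partial_{\bar k}\theta_l|^2+\sum_{k<l}|\partial_k\theta_l-\partial_l\theta_k|^2.
$$

Thus $\sigma$ is a supersolution of a heat equation, and by periodicity it attains its initial minimum again at time $\tau$. The classical scalar strong maximum principle makes $\sigma$ constant on $M\times[0,\tau]$. Therefore $d\theta=0$.

Fix a time. Locally $\theta=d\varphi$, and $\varphi$ is holomorphic because $\theta$ has type $(1,0)$. In each fiber of $E$, the unique minimizer of $H$ subject to $s=\mathrm{Id}$ is the functional

$$
X\longmapsto\partial_kX^k+\theta_kX^k.
$$

This operator is therefore independent of the chart. It is the divergence with respect to the holomorphic volume form $\psi=e^\varphi\,dz^1\wedge\dots\wedge dz^n$.

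Since $\operatorname{div}_{f\psi}X=\operatorname{div}_\psi X+X(f)/f$, any two of these local volume forms differ by a locally constant factor. Any one of them thus continues to a nowhere vanishing holomorphic $n$-form on the universal cover. $\square$

The description of the null sets by parallel transport [U3, Theorem 5.1] is a separate result, and we do not reprove it.
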